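\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\allowdisplaybreaks

\title{Weighted words at every degree: flat partitions, regular partitions, and the energies for which they agree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\ep}{\epsilon}
\newcommand{\eb}{\bar{\epsilon}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

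\begin{document}

\begin{abstract}
Konan proved that flat and regular colored partitions are equinumerous at degrees one and two, for a class of energies with values in $\{0,1\}$, and asked for an energy that defines regular partitions at degree $k$. We give such an energy for every $k$, together with an explicit bijection. We also prove the converse: up to a shift of the colors, Konan's hypothesis is necessary at every degree, even if the colors commute and forbidden patterns are allowed. The bijection also extends his generalization of Siladi\'c's identity to every degree.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{History}
A partition of $n$ is a way of writing $n$ as a sum of positive integers, its parts, listed from the largest to the smallest. Thus $4$ has the five partitions
\[(4),\ (3,1),\ (2,2),\ (2,1,1),\ (1,1,1,1).\]
Euler showed that partitions into distinct parts and partitions into odd parts are equinumerous, and Glaisher \cite{G} extended this to every modulus $m\geq 2$. Call a partition \emph{$m$-regular} if no part is a multiple of $m$, and \emph{$m$-flat} if its smallest part and all its gaps are at most $m-1$. Up to conjugation, Glaisher's theorem says that these two families are equinumerous. Keith and Xiong \cite{KX} found that the residues of the parts can be prescribed.

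\begin{theo}[Keith--Xiong]
There is a size-preserving bijection between $m$-flat and $m$-regular partitions that preserves the number of parts in each non-zero class modulo $m$.
\end{theo}

Konan \cite{K2} placed this theorem within the method of weighted words of Alladi and Gordon \cite{AG}. The parts now carry colors, and the gaps are governed by a function of the colors called the energy. He obtained one theorem at degree one, for primary colors, and one at degree two, for products of two primary colors. The second rests on his generalization \cite{K0,K1} of Siladi\'c's identity \cite{S} and of its refinement by Dousse \cite{D1}. In \cite[Section 6]{K2} he defined flat partitions at every degree $k$ and left two problems open. The first is to find an energy for the regular partitions at degree $k$. The second is to extend the main theorem of \cite{K1} to degree $k$.

Flat partitions encode the paths of perfect crystals \cite{DK}, and bijections for particular crystals have since been given by Dombos and Jang \cite{DJ}. For $k\geq 3$, however, the closest result that we know comes from Andrews' generalization of Schur's theorem \cite{A}. Corteel and Lovejoy \cite{CL} refined it as follows; see \cite{D2,V} for later extensions. We write $(x;q)_n=\prod_{i=0}^{n-1}(1-xq^i)$, and $\chi(P)$ is $1$ if $P$ is true and $0$ otherwise.

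\begin{theo}[Corteel--Lovejoy]\label{theo:cl}
Consider the partitions into non-negative parts colored by the non-empty subsets of $\{1,\ldots,k\}$, in which consecutive parts $m_S,n_{S'}$ satisfy
\[m-n\geq |S'|+\chi(\max S<\min S').\]
If the part $n_S$ has weight $q^n\prod_{i\in S}u_i$, their generating function is $\prod_{i=1}^k(-u_i;q)_\infty$.
\end{theo}

In this paper we solve both of Konan's problems, and we determine all the energies for which the first one has a solution. Theorem \ref{theo:cl} turns out to be a case with a single color besides the ground (Remark \ref{rem:cl}).

\subsection{Statement of Results}
\subsubsection{Flat and regular partitions}
We use the grounded partitions of \cite{DK,K2}. Let $\C$ be a set of colors, let $g\in\C$ be the \emph{ground}, and put $\C'=\C\setminus\{g\}$. A \emph{primary part} $n_c$ has a size $|n_c|=n\in\Z$ and a color $c\in\C$. An \emph{energy} on $\C$ is any function $\ep:\C^2\to\Z$.

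\begin{deff}
A \emph{grounded partition} with $s\geq 0$ parts is a sequence $(\pi_1,\ldots,\pi_s,0_g)$, where $\pi_s\neq 0_g$ if $s>0$. Its size is $|\pi_1|+\cdots+|\pi_s|$. It is \emph{flat} for $\ep$ if any two consecutive terms $m_c,n_d$ satisfy $m-n=\ep(c,d)$. It is \emph{regular} for $\ep$ if they satisfy $m-n\geq\ep(c,d)$ and none of $\pi_1,\ldots,\pi_s$ has color $g$.
\end{deff}

We always assume that $\ep(g,g)=0$. Otherwise infinitely many flat partitions use the color $g$ alone, against a single regular one.

\begin{deff}
The \emph{reduced energy} of $\ep$ is
\[\eb(c,d)=\ep(g,c)+\ep(c,d)-\ep(g,d)\qquad(c,d\in\C).\]
We call $\ep$ \emph{admissible} if $\eb(c,g)=1$ and $\eb(c,d)\in\{0,1\}$ for all $c,d\in\C'$.
\end{deff}

Konan assumes that $\ep$ has values in $\{0,1\}$, and that $\ep(g,c)=1-\ep(c,g)$ takes the same value $\delta_g$ for all $c\in\C'$. The admissible energies are those obtained from his by shifting the parts of each color of $\C'$ by a constant.

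At degree $k$, a color is a word in $\C^k$, the ground is $g^k$, and a part is the sum of a flat chain of $k$ primary parts. The \emph{word} of a partition is obtained by concatenating the colors of its parts and erasing the letter $g$. Our main result is the following.

\begin{theo}\label{theo:main}
Let $k\geq 1$, and let $\ep$ be an energy on $\C$. The following are equivalent.
\begin{enumerate}
\item The energy $\ep$ is admissible.
\item For some energy on $\C^k$, there is a bijection from the flat partitions of degree $k$ for $\ep$ to the regular partitions of degree $k$ for that energy, which preserves the size and the word.
\end{enumerate}
\end{theo}

Theorem \ref{theo:degk} gives the energy explicitly, and Theorem \ref{theo:converse} proves the converse under a much weaker assumption than (2). The extension of \cite{K1} to degree $k$ is Theorem \ref{theo:sil}. Our proofs do not use the theorems at degrees one and two.

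\subsubsection{An identity at degree three}
The smallest new case already gives an identity for ordinary partitions.

\begin{cor}\label{cor:nine}
The partitions of $n$ into parts congruent to $1$ modulo $3$ are equinumerous with the partitions $\lambda$ of $n$ into parts not congruent to $0$ or $6$ modulo $9$, such that $\lambda_i-\lambda_{i+1}$ is at least the entry in row $\lambda_i\bmod 9$ and column $\lambda_{i+1}\bmod 9$ of the matrix
\begin{equation}\label{eq:nine}
\bordermatrix{
&1&2&3&4&5&7&8\cr
1&9&8&7&6&5&12&11\cr
2&10&9&8&7&6&4&12\cr
3&2&1&0&8&7&5&4\cr
4&12&11&10&9&8&6&14\cr
5&4&3&2&10&9&7&6\cr
7&6&5&4&12&11&9&8\cr
8&7&6&5&13&12&10&9}.
\end{equation}
\end{cor}

\begin{ex}
For $n=12$, with exponents denoting multiplicities, the two families are
\begin{gather*}
(10,1^2),\ (7,4,1),\ (7,1^5),\ (4^3),\ (4^2,1^4),\ (4,1^8),\ (1^{12}),\\
(12),\ (11,1),\ (10,2),\ (8,3,1),\ (7,3,2),\ (5,3^2,1),\ (3^4).
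\end{gather*}
\end{ex}

Section \ref{sect:setup} contains the definitions at degree $k$ and the precise statements, and Section \ref{sect:appl} gives applications. We construct the bijection in Section \ref{sect:bij}, deduce Theorem \ref{theo:sil} in Section \ref{sect:sil}, and prove the converse in Section \ref{sect:conv}. Section \ref{sect:remarks} collects some final remarks.

\section{The setup}\label{sect:setup}
\subsection{Weighted words at degree $k$}
The next definition and Lemma \ref{lem:split} are taken from \cite[Section 6]{K2}.

\begin{deff}
A \emph{part of degree $k$} with color $B=b_1\cdots b_k\in\C^k$ is a sequence $\pi$ of primary parts $\gamma_1(\pi),\ldots,\gamma_k(\pi)$, its \emph{components}, with colors $b_1,\ldots,b_k$ and with $|\gamma_u(\pi)|-|\gamma_{u+1}(\pi)|=\ep(b_u,b_{u+1})$. Its size is
\[|\pi|=\sum_{u=1}^k|\gamma_u(\pi)|=k|\gamma_k(\pi)|+\sum_{u=1}^{k-1}u\,\ep(b_u,b_{u+1}).\]
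For $B=b_1\cdots b_k$ and $D=d_1\cdots d_k$, put
\[\ep_k(B,D)=\sum_{u=1}^{k-1}u\,\ep(b_u,b_{u+1})+k\,\ep(b_k,d_1)+\sum_{u=1}^{k-1}(k-u)\,\ep(d_u,d_{u+1}).\]
We denote by $\F_k$ the set of grounded partitions into parts of degree $k$, with ground $g^k$, that are flat for $\ep_k$.
\end{deff}

A part is determined by its size and color, and the sizes of the parts of a given color form one class modulo $k$. If $\pi$ and $\pi'$ have colors $B$ and $D$, then
\begin{equation}\label{eq:diff}
|\pi|-|\pi'|-\ep_k(B,D)=k\bigl(|\gamma_k(\pi)|-|\gamma_1(\pi')|-\ep(b_k,d_1)\bigr).
\end{equation}
A partition of $\F_k$ is determined by the colors $(B_1,\ldots,B_s)$ of its parts. Since $\ep(g,g)=0$, the sequences that occur are those that do not end with $g^k$.

\begin{lem}\label{lem:split}
There is a bijection from $\F_k$ to $\F_1$ that preserves the size and the word.
\end{lem}
\begin{proof}
Replace each part by its components, and keep only one of the final copies of $0_g$. The result is flat by \eqref{eq:diff}. The inverse map pads a partition with copies of $0_g$ and groups the terms $k$ at a time.
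\end{proof}

\subsection{Flat partitions and regular partitions}
For an energy $E$ on $\C^k$, let $\R_k(E)$ be the set of grounded partitions into parts of degree $k$, with ground $g^k$, that are regular for $E$.

\begin{deff}\label{def:delta}
Let $\ep$ be admissible, and let $B,D\in\C^k\setminus\{g^k\}$. Let $i$ be the last index with $b_i\neq g$, and let $j$ be the first index with $d_j\neq g$. Put
\[
\delta_k(B,D)=\begin{cases}
1&\text{if } j>i+1,\\
\eb(b_i,d_j)&\text{if } j=i+1,\\
0&\text{if } j\leq i.
\end{cases}
\]
Put also $\delta_k(B,D)=0$ if $B$ or $D$ is $g^k$. We define
\[\ep'_k=\ep_k+k\delta_k\qquad\text{and}\qquad \R_k=\R_k(\ep'_k).\]
\end{deff}

\begin{theo}[degree $k$]\label{theo:degk}
Let $\ep$ be admissible. For every $k\geq1$, there is an explicit bijection $\Omega:\F_k\to\R_k$ that preserves the size and the word.
\end{theo}

We have $\delta_1=0$, which gives Konan's theorem at degree one. For $k=2$, the only values that can be non-zero are $\delta_2(cg,gd)=\eb(c,d)$, and $\ep'_2$ is his energy when $\delta_g=0$. When $\delta_g=1$, his energy has four more families of exceptions, and Theorem \ref{theo:degk} shows that they can be dropped.

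The term $\delta_k$ is modelled on Konan's exception at degree two and on the term $\chi(\max S<\min S')$ of Theorem \ref{theo:cl}. We were led to it by Wilson's major index on ordered multiset partitions \cite{W}, where a term of the same kind occurs.

For the converse we allow more general families. A \emph{pattern} is a finite sequence of at least two parts of degree $k$, none of color $g^k$. A partition \emph{avoids} it if no string of consecutive parts is obtained from it by adding one and the same multiple of $k$ to all the sizes. The \emph{content} of a partition is its word, read as a monomial in commuting variables.

\begin{theo}[converse]\label{theo:converse}
Let $k\geq1$, let $\ep$ be an energy on $\C$, and let $E$ be an energy on $\C^k$. Let $\R$ be the set of partitions of $\R_k(E)$ that avoid a given finite set of patterns. If some bijection $\F_k\to\R$ preserves the size and the content, then $\ep$ is admissible.
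\end{theo}

Theorems \ref{theo:degk} and \ref{theo:converse} together give Theorem \ref{theo:main}.

\begin{rem}\label{rem:reduce}
It suffices to prove both theorems when $\ep=\eb$, that is, when $\ep(g,c)=0$ for all $c$. Indeed, add $\ep(g,c)$ to every component of color $c$. This turns the parts for $\ep$ into the parts for $\eb$, and adds $f(B)=\sum_u\ep(g,b_u)$ to a part of color $B$. Patterns become patterns, and an energy $E(B,D)$ becomes $E(B,D)+f(B)-f(D)$. By \eqref{eq:diff}, the energies $\ep_k$ and $\ep'_k$ become $\eb_k$ and $\eb'_k$. Finally, the size of a partition changes by an amount that depends only on its content.
\end{rem}

\subsection{Partitions without a ground}
Let $\ep:(\C')^2\to\{0,1\}$ be arbitrary. We extend it to an admissible energy by setting $\ep(g,g)=\ep(g,c)=0$ and $\ep(c,g)=1$ for $c\in\C'$.

\begin{deff}
Let $\E_k$ be the set of finite sequences of parts of degree $k$, none of color $g^k$, in which consecutive parts $m_B,n_D$ satisfy $m-n\geq\ep'_k(B,D)$. For $\rho\in\{0,1\}$, we define two subsets.
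\begin{itemize}
\item In $\E_k^{\rho_+}$, the components with color in $\C'$ have size at least $\rho$, and those with color $g$ have size at least $0$.
\item In $\E_k^{\rho_-}$, the components with color in $\C'$ have size at most $\rho$, and those with color $g$ have size at most $0$.
\end{itemize}
\end{deff}

\begin{theo}\label{theo:sil}
Let $k\geq1$ and $\rho\in\{0,1\}$. For each size and each word, $\E_k^{\rho_+}$ and $\E_1^{\rho_+}$ have the same number of elements, and so do $\E_k^{\rho_-}$ and $\E_1^{\rho_-}$.
\end{theo}

The set $\E_1$ is the set $\mathcal O_\ep$ of \cite{K1}. If the parts with colors $cg$ and $gc$ are read as the odd and even primary parts with color $c$, then $\E_2$ is the set $\E_\ep$ of \cite{K1}, by \cite[Section 5.2]{K2}. So for $k=2$ these are the four counting identities in the main theorem of \cite{K1}. Konan's energy for $\delta_g=1$ comes from the case $0_+$.

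\section{Applications}\label{sect:appl}
\subsection{Proof of Corollary \ref{cor:nine}}
Take $\C=\{a,g\}$, with $\ep(a,g)=1$ and all other values zero. By Theorem \ref{theo:degk} and Lemma \ref{lem:split}, the set $\R_3$ has the same generating function as $\R_1$, namely $1/(aq;q)_\infty$. Apply the transformation $(q,a)\mapsto(q^3,q^{-2})$. The product becomes $1/(q;q^3)_\infty$, and a part $n_B$ becomes $3n-2|B|_a$, where $|B|_a$ is the number of letters $a$ in $B$. The least size allowed for a last part is $\ep_3(B,g^3)$, and it is transformed as follows:
\[
\begin{array}{|c|ccccccc|}
\hline
B&agg&aag&aaa&gag&gaa&gga&aga\\
\hline
\ep_3(B,g^3)&1&2&3&2&3&3&4\\
3\ep_3(B,g^3)-2|B|_a&1&2&3&4&5&7&8\\
\hline
\end{array}
\]
The seven colors thus become seven classes modulo $9$, and the last part only has to be positive. The least difference becomes $3\ep'_3(B,D)-2|B|_a+2|D|_a$, which is the matrix \eqref{eq:nine}. Here $\delta_3$ is non-zero only at $(agg,gga)$, in row $1$ and column $7$. \qed

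\subsection{A hierarchy containing Siladi\'c's identity}
Take $\C'=\{a,b\}$ with $\ep(a,a)=\ep(a,b)=\ep(b,b)=1$ and $\ep(b,a)=0$. By Theorem \ref{theo:sil}, each $\E_k^{1_+}$ has generating function $(-aq;q)_\infty(-bq;q)_\infty$. After the transformation $(q,a,b)\mapsto(q^4,q^{-3},q^{-1})$, we get for every $k$ a family of partitions in $3^k-1$ colors, defined by difference conditions, and equinumerous with the partitions into distinct odd parts. The case $k=2$ is Siladi\'c's identity; see \cite[Section 2.2]{K2}.

\subsection{Level one perfect crystals}
In \cite[Section 3]{K2}, Konan treats the modules $L(\Lambda_0)$ of $A_{2n}^{(2)}$, $L(\Lambda_0)$ and $L(\Lambda_n)$ of $D_{n+1}^{(2)}$, and $L(\Lambda_n)$ of $B_n^{(1)}$. In each case he obtains $e^{-\Lambda}\mathrm{ch}\,L(\Lambda)$ by a change of variables from the generating function of $\F_1$ for an admissible energy. By Theorem \ref{theo:degk} and Lemma \ref{lem:split}, the same change of variables yields the character from $\R_k$, for every $k$. The colors of the parts are then the vertices of the $k$-th tensor power of the perfect crystal, with the ground vertex removed.

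\section{Bijective proof of Theorem \ref{theo:degk}}\label{sect:bij}
By Remark \ref{rem:reduce}, we assume that $\ep(g,c)=0$, $\ep(c,g)=1$ and $\ep(c,d)\in\{0,1\}$ for all $c,d\in\C'$. We cut the colors into pieces, called atoms, and build the regular partition one atom at a time, in the spirit of Foata's transformation on words \cite{F}.

\subsection{The setup}
For $B,D\in\C^k$, put
\[\eta(B,D)=\ep(b_k,g)-\ep(b_k,d_1)\qquad\text{and}\qquad\theta(B,D)=\delta_k(B,D)-\eta(B,D).\]
We have $\eta(B,D)=1$ if $b_k,d_1\in\C'$ and $\ep(b_k,d_1)=0$, and $\eta(B,D)=0$ otherwise. In the first case, $i=k$ and $j=1$ in Definition \ref{def:delta}, so that $\delta_k(B,D)=0$. Hence $\theta$ has values in $\{-1,0,1\}$, and
\[\theta=1\iff\delta_k=1,\qquad\qquad\theta=-1\iff\eta=1.\]

An \emph{atom} is a color in $\C^k$ of the form $g\cdots g\,c_1\cdots c_m\,g\cdots g$, where $m\geq1$, the $c_u$ lie in $\C'$, and $\ep(c_u,c_{u+1})=0$ for $u<m$. The letters from $\C'$ in a color $B$ split into maximal runs of adjacent letters with energy $0$ between neighbours. Keeping one run and replacing the other letters by $g$ gives an atom. In this way $B$ has a sequence of atoms, read from left to right.

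Two atoms can be consecutive in such a sequence exactly when the second starts after the first ends, with energy $1$ at the junction if they touch. This is the condition $\delta_k=1$. Therefore \emph{the colors in $\C^k$ correspond bijectively to the sequences of atoms in which $\theta=1$ on all consecutive pairs}, and $g^k$ corresponds to the empty sequence. For $B,D\neq g^k$, the values $\eta(B,D)$ and $\theta(B,D)$ do not change if we replace $B$ by its last atom and $D$ by its first atom.

With the convention $b_{k+1}=g$, put
\[h(B)=\sum_{u=1}^k\ep(b_u,b_{u+1})\qquad\text{and}\qquad\sigma(B)=\sum_{u=1}^ku\,\ep(b_u,b_{u+1}).\]
A run ends at $u$ if and only if $\ep(b_u,b_{u+1})=1$. So $h(B)$ is the number of atoms of $B$, and $\sigma(B)$ is the sum of the values of $\sigma$ on these atoms.

The \emph{level} of a part $\pi$ of color $B$ is $\ell(\pi)=|\gamma_k(\pi)|-\ep(b_k,g)$. Then
\begin{equation}\label{eq:level}
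|\pi|=k\ell(\pi)+\sigma(B)\qquad\text{and}\qquad|\gamma_1(\pi)|=\ell(\pi)+h(B),
\end{equation}
and $0_{g^k}$ has level $0$. For parts $\pi,\pi'$ of colors $B,D$, equation \eqref{eq:diff} gives
\begin{align}
|\pi|-|\pi'|=\ep_k(B,D)&\iff\ell(\pi)-\ell(\pi')=h(D)-\eta(B,D),\label{eq:flat}\\
|\pi|-|\pi'|\geq\ep'_k(B,D)&\iff\ell(\pi)-\ell(\pi')\geq h(D)+\theta(B,D).\label{eq:reg}
\end{align}

The \emph{atom sequence} of a partition is the concatenation of the atom sequences of its colors. It determines the word. Only the trivial partition has an empty atom sequence, both in $\F_k$ and in $\R_k$. We now fix a sequence of atoms $\A=(A_1,\ldots,A_n)$ with $n\geq1$, and put $\theta_i=\theta(A_i,A_{i+1})$. Let $\F(\A)\subset\F_k$ and $\R(\A)\subset\R_k$ be the sets of partitions with atom sequence $\A$. By \eqref{eq:level}, such a partition has size $kW+\sum_i\sigma(A_i)$, where $W$ is the sum of the levels of its parts. It is enough to find a bijection $\F(\A)\to\R(\A)$ that preserves $W$.

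\subsubsection{The set $\F(\A)$}
Consider a flat partition with colors $B_1,\ldots,B_s$, and let $p_i$ be the index of the part containing $A_i$. This identifies $\F(\A)$ with the set of sequences of integers
\begin{equation}\label{eq:p}
1\leq p_1\leq\cdots\leq p_n,\qquad\text{where } p_i<p_{i+1}\text{ unless }\theta_i=1.
\end{equation}
We have $s=p_n$, and the parts containing no atom have color $g^k$. Call an index $i\geq2$ \emph{tight} if $\theta_{i-1}=-1$ and $p_i=p_{i-1}+1$. Then $\eta(B_j,B_{j+1})=1$ exactly when $j=p_i-1$ for a tight index $i$. By \eqref{eq:flat} and summation by parts,
\begin{equation}\label{eq:Wflat}
W=\sum_{j=1}^{s-1}j\bigl(h(B_{j+1})-\eta(B_j,B_{j+1})\bigr)=\sum_{\substack{1\leq i\leq n\\ i\text{ not tight}}}(p_i-1).
\end{equation}

\subsubsection{The set $\R(\A)$}
The colors $B_1,\ldots,B_r$ of a regular partition form a \emph{cutting} of $\A$. By this we mean a division into non-empty consecutive blocks, where $A_i$ and $A_{i+1}$ may share a block only if $\theta_i=1$. As in \cite[Section 4]{K2}, we separate the minimal partition from a residual one. By \eqref{eq:reg}, the levels are $\mu_j+\nu_j$, where
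\[\mu_r=0,\qquad\mu_j-\mu_{j+1}=h(B_{j+1})+\theta(B_j,B_{j+1}),\]
and $\nu_1\geq\cdots\geq\nu_r\geq0$ are arbitrary integers. We encode $\nu$ by the set
\[Z=\{\nu_j+r+1-j:\ 1\leq j\leq r\}.\]
This identifies $\R(\A)$ with the set of pairs formed by a cutting of $\A$ and a set $Z$ of positive integers with as many elements as there are blocks. We have
\begin{equation}\label{eq:Wreg}
W=\sum_{j=1}^{r-1}j\bigl(h(B_{j+1})+\theta(B_j,B_{j+1})\bigr)+\sum_{z\in Z}z-\binom{r+1}{2}.
\end{equation}

\subsection{The map $\Omega$ from $\F(\A)$ to $\R(\A)$}
Let $(p_1,\ldots,p_n)$ satisfy \eqref{eq:p}. Start with the single block $(A_1)$ and with $Z=\{p_1\}$. Suppose that $(A_1,\ldots,A_i)$ has been cut into $r$ blocks, and that $Z$ is a set of $r$ positive integers with $\max Z=p_i$. Put
\[p=p_{i+1}\qquad\text{and}\qquad Y=\{z-\theta_i:\ z\in Z\}.\]
We place $A_{i+1}$ and replace $Z$ by a set $Z'$ as follows.
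\begin{enumerate}
\item[(a)] If $0\in Y$, then $A_{i+1}$ joins the last block, and $Z'=(Y\setminus\{0\})\cup\{p\}$.
\item[(b)] If $p\in Y$, then $A_{i+1}$ starts a new block, and $Z'=Y\cup\{1\}$.
\item[(c)] Otherwise, $A_{i+1}$ starts a new block, and $Z'=Y\cup\{p\}$.
\end{enumerate}
Since $\max Y=p_i-\theta_i$, the condition that \eqref{eq:p} places on $p$ reads
\begin{equation}\label{eq:pY}
p>\max Y\ \text{ if }\theta_i\in\{0,1\},\qquad\qquad p\geq\max Y\ \text{ if }\theta_i=-1.
\end{equation}
Case (a) requires $\theta_i=1$, so it produces a valid cutting. Case (b) occurs exactly when $i+1$ is tight, and then $\theta_i=-1$ and $1\notin Y$. The cases are therefore exclusive. In each of them, $Z'$ is a set of positive integers with one element per block, and $\max Z'=p$. After the last atom we obtain an element of $\R(\A)$, which we take as the image under $\Omega$.

We check that $W$ is preserved. At the start, \eqref{eq:Wreg} equals $p_1-1$. At each step its three terms change by the following amounts:
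\[
\begin{array}{|c|ccc|c|}
\hline
\text{case}&\text{first term}&\text{second term}&\text{third term}&\text{total}\\
\hline
\text{(a)}&r-1&p-r&0&p-1\\
\text{(b)}&0&r+1&-(r+1)&0\\
\text{(c)}&r(1+\theta_i)&p-r\theta_i&-(r+1)&p-1\\
\hline
\end{array}
\]
The total is $0$ if $i+1$ is tight and $p_{i+1}-1$ otherwise, in agreement with \eqref{eq:Wflat}.

\begin{ex}
Take $k=3$, $\C=\{a,g\}$ and $\ep(a,a)=0$. The flat partition
\[\pi=(10_{aga},8_{aag},6_{ggg},4_{agg},3_{gga},0_{ggg})\]
has size $31$, and the algorithm runs as follows:
\[
\begin{array}{|c|ccccc|}
\hline
A_i&agg&gga&aag&agg&gga\\
p_i&1&1&2&4&5\\
\theta_{i-1}&&1&-1&0&1\\
\hline
\text{case}&&\text{(a)}&\text{(b)}&\text{(c)}&\text{(a)}\\
Z&\{1\}&\{1\}&\{1,2\}&\{1,2,4\}&\{1,3,5\}\\
\hline
\end{array}
\]
The blocks give the colors $aga,aag,aga$, with $\mu=(2,2,0)$ and $\nu=(2,1,0)$. Hence
\[\Omega(\pi)=(16_{aga},11_{aag},4_{aga},0_{ggg}).\]
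\end{ex}

\subsection{The map $\Omega^{-1}$ from $\R(\A)$ to $\F(\A)$}
Take any cutting of $(A_1,\ldots,A_{i+1})$, where $i\geq1$, and any set $Z'$ of positive integers with one element per block. We show that this pair arises from exactly one step. Necessarily $p=\max Z'$, and the previous cutting is obtained by removing $A_{i+1}$. The case is forced as well.
\begin{itemize}
\item If $A_{i+1}$ is not alone in its block, then $\theta_i=1$. The case must be (a), with $Y=(Z'\setminus\{p\})\cup\{0\}$.
\item Suppose that $A_{i+1}$ is alone, that $\theta_i=-1$, and that $1\in Z'$. When $\theta_i=-1$, case (c) only produces elements greater than $1$. So the case must be (b), with $Y=Z'\setminus\{1\}$. This set contains $p$, because $Z'$ has at least two elements.
\item In all other situations the case must be (c), with $Y=Z'\setminus\{p\}$.
\end{itemize}
Each time, $Z=\{y+\theta_i:y\in Y\}$ is a set of positive integers with one element per remaining block, condition \eqref{eq:pY} holds, and the step applied to $Z$ and $p$ returns the given pair. We put $p_{i+1}=p$ and repeat, until only $A_1$ and a set $\{p_1\}$ remain. Thus every element of $\R(\A)$ has exactly one preimage.

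We have proved the following refinement of Theorem \ref{theo:degk}. Its last assertion is the equality $p_n=\max Z$.

\begin{prop}\label{prop:refined}
Let $\ep=\eb$ be admissible. The map $\Omega:\F_k\to\R_k$ is a bijection that preserves the size and the atom sequence. If $\pi$ has $s\geq1$ parts, and $\Omega(\pi)$ has $r$ parts and residual partition $\nu$, then $s=r+\nu_1$.
\end{prop}

\begin{rem}\label{rem:cl}
Let $\C'=\{a\}$ and $\ep(a,a)=1$, and identify a color with the set of positions of its letters $a$. The atoms are the singletons, $\eta=0$, and \eqref{eq:reg} is the difference condition of Theorem \ref{theo:cl}, imposed on the levels. By \eqref{eq:Wflat}, the flat partitions counted by $W$ and by their atoms have generating function $\prod_{p\geq1}\prod_{i=1}^k(1+u_iq^{p-1})$. So Proposition \ref{prop:refined} contains Theorem \ref{theo:cl}.
\end{rem}

\section{Proof of Theorem \ref{theo:sil}}\label{sect:sil}
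The empty word is trivial, so we fix a non-empty word $w$. List the components of a partition of $\E_k$ from left to right. By \eqref{eq:diff} and $\delta_k\geq0$, consecutive components $m_c,n_d$ satisfy $m-n\geq\ep(c,d)$. The sizes are therefore non-increasing, and they drop whenever a color of $\C'$ is followed by $g$. Hence the lower bounds defining $\E_k^{\rho_+}$ only need to be checked on the last component.

\subsection{The case $1_+$}
The bound says that the last part has level at least $0$. Appending $0_{g^k}$ thus identifies $\E_k^{1_+}$ with $\R_k$. Theorem \ref{theo:degk} and Lemma \ref{lem:split} give bijections
\[\E_1^{1_+}\cong\R_1\longrightarrow\F_1\longrightarrow\F_k\longrightarrow\R_k\cong\E_k^{1_+}\]
that preserve the size and the word.

\subsection{The case $0_+$}
Let $G_k$ be the generating function of the partitions of $\E_k^{0_+}\setminus\E_k^{1_+}$ with word $w$. We must show that $G_k=G_1$. These are the partitions whose last part has level $-1$ and a color ending with a letter of $\C'$.

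Consider the finitely many sequences $(B_1,\ldots,B_r)$ of colors different from $g^k$, with word $w$, such that $B_r$ ends with a letter of $\C'$. Let $N_r$ be the generating polynomial of the corresponding minimal regular partitions. The partitions counted by $G_k$ have levels $\mu_j+\nu_j-1$ with $\nu_r=0$, so
\[G_k=\sum_{r\geq1}\frac{q^{-kr}N_r}{(q^k;q^k)_{r-1}}.\]

Let $\Phi_L$ be the generating function of the partitions of $\F_1$ with word $w$ and exactly $L$ parts. By the proof of Lemma \ref{lem:split}, $\Phi_{kL}$ counts the partitions of $\F_k$ with word $w$ and exactly $L$ parts whose last color ends with a letter of $\C'$. This last property depends only on the last atom. By Proposition \ref{prop:refined}, their images are the regular partitions with one of the color sequences above and with $\nu_1=L-r$. In terms of Gaussian binomial coefficients,
\[\Phi_{kL}=\sum_{r\geq1}N_r\,q^{k(L-r)}\qbin{L-1}{r-1}_{q^k}.\]
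It follows that $q^{-kL}\Phi_{kL}\to G_k$ coefficientwise as $L\to\infty$. For $k=1$ this says that $q^{-L}\Phi_L\to G_1$, and passing to a subsequence gives $G_k=G_1$.

\subsection{The cases $0_-$ and $1_-$}
Put $\ep^*(c,d)=\ep(d,c)$ for $c,d\in\C'$, and extend $\ep^*$ to $\C$ in the same way as $\ep$. Reverse the list of all the components. Then replace $n_c$ by $(1-n)_c$ for $c\in\C'$, and $n_g$ by $(-n)_g$. For consecutive components $m_c,n_d$, the excess $m-n-\ep(c,d)$ equals the excess of their images for $\ep^*$, in each of the four cases according to whether $c$ and $d$ equal $g$. The reversal also preserves $j-i$ in Definition \ref{def:delta}, and hence the value of $\delta_k$.

By \eqref{eq:diff}, we obtain a bijection from $\E_k^{\rho_-}$ for $\ep$ onto $\E_k^{(1-\rho)_+}$ for $\ep^*$. It reverses $w$, and it changes a size $N$ into $|w|-N$, where $|w|$ is the length of $w$. Neither change depends on $k$, so the result follows from the two previous cases. \qed

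\section{Proof of Theorem \ref{theo:converse}}\label{sect:conv}
By Remark \ref{rem:reduce}, we assume that $\ep(g,c)=0$ for all $c$. We compare the poles of the two generating functions at roots of unity.

\subsection{The regular side}
\begin{lem}\label{lem:regpoles}
Let $C$ be a content with $n$ letters. The generating function of the partitions of $\R$ with content $C$ is a Laurent polynomial divided by $(q^k;q^k)_n$.
\end{lem}
\begin{proof}
There are finitely many possible color sequences $(B_1,\ldots,B_r)$, and $r\leq n$ for each of them. Fix one. The difference between the $j$-th part and the next term exceeds its least possible value in $\R_k(E)$ by $kx_j$, where $x_1,\ldots,x_r\geq0$ are arbitrary integers. The size is a constant plus $k\sum_jjx_j$. For $K$ large enough, avoidance of the patterns depends only on the numbers $\min(x_j,K)$. Once these are fixed, the sum over $x_j$ is a monomial or a monomial divided by $1-q^{kj}$.
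\end{proof}

Let $F_C$ be the generating function of the partitions of $\F_1$ with content $C$. By Lemma \ref{lem:split} and the hypothesis of the theorem, it is the series of Lemma \ref{lem:regpoles}. In particular, only finitely many of these partitions have size below a given bound. Moreover,
\begin{equation}\label{eq:nopole}
\text{$F_C$ has no pole at a primitive $T$-th root of unity if $T>n$ and $\gcd(T,k)=1$.}
\end{equation}

Let $c\in\C'$. The partitions of $\F_1$ with content $c$ have colors $g^{p-1}c$ and size $p\,\ep(c,g)$, for $p\geq1$. Those of $\R$ have a single part, so they avoid all patterns, and their sizes form $k$ arithmetic progressions of difference $k$. The number of them with size at most $N$ is $N+O(1)$. Hence
\[\ep(c,g)=1\qquad\text{for all }c\in\C'.\]
For $c,d\in\C'$, the flat partition with colors $g^{p-1}cd$ then has size $p(\ep(c,d)+1)+1$. If $\ep(c,d)<0$, all these sizes are at most $1$, which is impossible. So $\ep(c,d)\geq0$, and it remains to prove that $\ep(c,d)\leq1$.

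\subsection{The flat side}
Let $w=w_1\cdots w_n$ be a non-empty word in $\C'$, and let $F_w$ be the generating function of the partitions of $\F_1$ with word $w$. Put $t_i=\ep(w_i,w_{i+1})$ for $i<n$. Give the letters the \emph{masses} $m_i=\max(t_i,1)$ for $i<n$ and $m_n=1$, and put $S_i=m_i+\cdots+m_n$. We call $S_1$ the mass of $w$. Let
\[a(w)=\sum_{i=1}^nm_iP_i,\qquad\text{where the integers $P_i$ satisfy }P_{i+1}-P_i=1+\chi(t_i=0).\]
Modulo $S_1$, the number $a(w)$ does not depend on the choice of $P_1$.

\begin{lem}\label{lem:res}
Let $T\geq S_1$, let $\zeta$ be a primitive $T$-th root of unity, and put $\res(w)=\lim_{q\to\zeta}(1-q^T)F_w$, where $F_w$ is viewed as a rational function. Then $\res(w)=0$ if $S_1<T$, and
\[\res(w)=\zeta^{a(w)}\prod_{\substack{1\leq i<n\\ t_i\leq1}}\frac{1}{1-\zeta^{S_{i+1}}}\neq0\qquad\text{if }S_1=T.\]
\end{lem}
\begin{proof}
A flat partition with word $w$ is given by the positions $1\leq p_1<\cdots<p_n$ of the letters of $w$ among its colors. Let $J$ be the set of $i<n$ with $p_{i+1}=p_i+1$. Put $e_i=t_i$ for $i\in J$, and $e_i=1$ for the other $i\leq n$. With $p_0=0$, the size is
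\[\sum_{i=1}^ne_ip_i=\sum_{i=0}^{n-1}(p_{i+1}-p_i)(e_{i+1}+\cdots+e_n).\]
For fixed $J$, the generating function is therefore a monomial divided by the product of the factors $1-q^{e_{i+1}+\cdots+e_n}$ over $i\in\{0,\ldots,n-1\}\setminus J$. All these exponents lie between $1$ and $S_1$. The value $S_1$ is reached only for $i=0$, and only when $e_j=m_j$ for all $j$. This proves the first claim, and shows that only the partitions with $e_j=m_j$ for all $j$ contribute when $S_1=T$.

These partitions are the ones in which $p_{i+1}-p_i$ equals $1$ if $t_i\geq2$, is at least $1$ if $t_i=1$, and is at least $2$ if $t_i=0$. With $P_1=1$, their generating function is
\[\frac{q^{a(w)}}{1-q^{S_1}}\prod_{\substack{1\leq i<n\\ t_i\leq1}}\frac{1}{1-q^{S_{i+1}}}.\qedhere\]
\end{proof}

\subsection{Reduction to a single energy}
Suppose that $\ep(c,c)=t\geq2$. The content $c^{k+1}$ has only one word, and its mass is $T=kt+1>k+1$. Lemma \ref{lem:res} then contradicts \eqref{eq:nopole}. Hence $\ep(c,c)\in\{0,1\}$ for all $c\in\C'$.

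Now suppose that $x=\ep(c,d)\geq2$ for some $c\neq d$ in $\C'$, and put $y=\ep(d,c)$. A word with content $c^{k+1}d^k$ has at most $k$ factors $cd$ and at most $k$ factors $dc$. If $y\geq2$, then $(cd)^kc$ is the only such word of maximal mass, and this mass is $k(x+y)+1>2k+1$. This again contradicts \eqref{eq:nopole}. Hence $y\in\{0,1\}$.

Put $M=x+1\geq3$ and $T=kM+1>2k+1$, and let $\zeta$ be a primitive $T$-th root of unity. Choose $v\in\{c,d\}$ and put $\tau=\ep(v,v)$. The words with content $c^kd^kv$ have mass at most $T$. Equality holds for those with $k$ factors $cd$, which are
\[w^{(b)}=(cd)^{k-b}\,v\,(cd)^b\qquad(0\leq b\leq k).\]
Each of them consists of $k$ pieces $cd$ of mass $M$ and one piece $v$ of mass $1$. The indices with $t_i\leq1$ are the $k$ junctions between the pieces, and the corresponding values of $S_{i+1}$ are
\[M,2M,\ldots,bM\qquad\text{and}\qquad bM+1,(b+1)M+1,\ldots,(k-1)M+1.\]
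The number $\xi=\zeta^{-M}$ is also a primitive $T$-th root of unity, and $\zeta^{iM+1}=\xi^{k-i}$. So the denominator in Lemma \ref{lem:res} is
\[(\xi^{-1};\xi^{-1})_b\,(\xi;\xi)_{k-b}=(-1)^b\xi^{-b(b+1)/2}(\xi;\xi)_b\,(\xi;\xi)_{k-b}.\]

To compute $a(w^{(b)})$, attach $1-y$ empty places to each piece $cd$, and $1-\tau$ empty places to the piece $v$. We put them after the piece if $v=c$, and before it if $v=d$. Laying these extended pieces end to end gives valid positions $P_i$. From $w^{(b)}$ to $w^{(b+1)}$, one piece of mass $M$ moves $2-\tau$ places to the right, the piece $v$ moves $3-y$ places to the left, and nothing else moves. Therefore
\[a(w^{(b)})\equiv a(w^{(0)})+\alpha b\pmod T,\qquad\text{where }\alpha=(2-\tau)M-(3-y).\]
By the $q$-binomial theorem,
\[\sum_{b=0}^k\res(w^{(b)})=\frac{\zeta^{a(w^{(0)})}}{(\xi;\xi)_k}\sum_{b=0}^k(-1)^b\xi^{b(b+1)/2}\zeta^{\alpha b}\qbin{k}{b}_\xi=\frac{\zeta^{a(w^{(0)})}}{(\xi;\xi)_k}\prod_{i=1}^k\bigl(1-\zeta^{\alpha-iM}\bigr).\]
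This must vanish by \eqref{eq:nopole}. Since $0\leq\alpha\leq2M-2$, we have $|\alpha-iM|<T$ for $1\leq i\leq k$, so the product vanishes only if $\alpha=M$. This forces $\tau=0$, $y=0$ and $M=3$. As $v$ can be either $c$ or $d$, the only possibility left is
\begin{equation}\label{eq:last}
\ep(c,d)=2,\qquad\ep(c,c)=\ep(d,c)=\ep(d,d)=0.
\end{equation}

\subsection{The remaining energy}
For \eqref{eq:last}, the poles considered above do cancel. We find another pole from a product formula.

\begin{lem}\label{lem:product}
Under \eqref{eq:last}, with $c$ and $d$ viewed as commuting variables,
\[\sum_{i,j\geq0}F_{c^id^j}\,c^id^j=\prod_{n\geq1}\frac{1-cd\,q^{2n+1}(1-q^n)}{(1-cq^n)(1-dq^n)}.\]
\end{lem}
\begin{proof}
Give a sequence $(c_1,\ldots,c_L)\in\{c,d,g\}^L$ the weight $c_1\cdots c_L\,q^{\sum_{j<L}j\ep(c_j,c_{j+1})}$, where $g=1$. Let $U_L$ be the total weight of the sequences of length $L$, and let $V_L$ be that of the sequences of length $L+1$ ending with $g$. Then $V_L$ counts the flat partitions with at most $L$ parts, and we want its limit. Among the sequences of length $L$, those ending with $g$ have total weight $V_{L-1}$, and those ending with $c$ have total weight $cU_{L-1}$. With $U_0=1$ and $U_{-1}=V_{-1}=0$, appending one letter gives, for $L\geq0$,
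\begin{align*}
V_L&=q^LU_L+(1-q^L)V_{L-1},\\
U_{L+1}&=V_L+(c+d)U_L-cd\,(1-q^{2L})U_{L-1}.
\end{align*}
Put $U(z)=\sum_LU_Lz^L/(q;q)_L$, and define $V(z)$ in the same way. The recurrences become
\begin{align*}
(1-z)V(z)&=U(qz),\\
U(z)-U(qz)&=zV(z)+(c+d)zU(z)-cdz^2\bigl(U(z)+qU(qz)\bigr).
\end{align*}
Eliminating $V(z)$, we find
\[U(z)=\frac{1-cd\,qz^2(1-z)}{(1-z)(1-cz)(1-dz)}\,U(qz).\]
The first recurrence also gives $V_L/(q;q)_L=\sum_{j\leq L}q^jU_j/(q;q)_j$. Hence $V_L$ tends to $(q;q)_\infty U(q)$, and iterating the last equation gives the product.
\end{proof}

The logarithm of this product is
\[\sum_{j\geq1}\frac1j\left(\frac{(c^j+d^j)q^j}{1-q^j}-(cdq)^j\sum_{s=0}^j(-1)^s\binom js\frac{q^{2j+s}}{1-q^{2j+s}}\right).\]
Let $T=6k-1$, and let $\zeta$ be a primitive $T$-th root of unity. Among the terms with $j\leq2k$, exactly one has a pole at $\zeta$, namely the one with $j=2k$ and $s=2k-1$. Now $F_{c^{2k}d^{2k}}$ is the coefficient of $(cd)^{2k}$ in the logarithm, plus a polynomial in the other coefficients with $j\leq2k$. It therefore has a pole at $\zeta$. Since $T>4k$ and $\gcd(T,k)=1$, this contradicts \eqref{eq:nopole}.

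Thus $\ep(c,d)\in\{0,1\}$ for all $c,d\in\C'$, and $\ep$ is admissible. \qed

\section{Closing remarks}\label{sect:remarks}
We end with three remarks.

First, the correction $k\delta_k$ cannot be omitted. If $\delta_k$ is not identically zero, then $\R_k$ is a proper subset of $\R_k(\ep_k)$, so the latter has too many partitions of some size and word. This happens for every $k\geq3$ as soon as $\C'$ is non-empty.

Second, one might hope to state Theorem \ref{theo:sil} without the letter $g$, using parts of degrees $1,\ldots,k$ over $\C'$ and least differences that depend only on the colors. This is impossible for $k\geq3$. Take $\C'=\{a\}$ and $\ep(a,a)=0$, so that the parts of color $a^j$ are the positive multiples of $j$, and the generating function should be $1/(aq;q)_\infty$. The coefficient of $a^2$ forces the least difference between two parts of color $a$ to be $1$. The partitions with one part of color $a$ and one of color $a^2$ must then have generating function
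\[\frac{q^3-q^6}{(q;q)_3}-\frac{q^3}{1-q^3}=\frac{q^3}{(q;q)_2}-\frac{q^3}{1-q^3},\]
which has poles at the primitive cube roots of unity. But these partitions are pairs of positive sizes $m$ and $2n$ with a lower bound on $m-2n$ or on $2n-m$, and their generating function has poles only at fourth roots of unity.

Third, Theorem \ref{theo:converse} concerns bijections that keep track of every color of $\C'$, with no congruence condition on the parts other than that of Section \ref{sect:setup}. The identities of Dousse and Konan recalled in \cite[Section 7]{K2} set several colors equal to $1$, and so lie outside its scope. We have not classified the identities of that kind.

\end{document}
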